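\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{amsfonts}
\usepackage{bm}

\begin{document}

\title{Late-time decoherence of a single spin in a partially condensed ideal Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the late-time coherence of a static spin-$\frac12$ impurity in an ideal Bose gas at any temperature $T$ between zero and the condensation point, and for any nonzero scattering length, including unitarity. An exponential decay with an explicit rate is multiplied by the factor $\exp(-{\rm const}\sqrt{t\ln t})$. The constant is proportional to the condensate density. It is the same for all finite scattering lengths and is larger by $\sqrt2$ at unitarity. The next corrections to the modulus and the phase are also obtained. The thermal cloud removes the mean-field shift of the condensate from the late-time precession frequency. At unitarity it replaces the zero-temperature law $\exp(-{\rm const}\,t^{3/2})$ by a decay with the rate $\pi T/8$.
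\end{abstract}

\maketitle

\section{Introduction}
An immobile impurity among free bosons is one of the few polaron problems whose dynamics can be followed at any coupling. If only one of two internal states of the impurity scatters the atoms, the coherence $f_T(t)$ between these states is the Ramsey signal, and its Fourier transform is the radio-frequency injection spectrum. Impurity spectra have been measured at finite temperatures \cite{Yan_2020,Etrych_2025}, and this model reproduces the main features seen in a box trap \cite{Etrych_2025}.

At absolute zero the coherence is known in closed form \cite{Drescher_2021}. Its decay to zero reflects the bosonic orthogonality catastrophe \cite{Guenther_2021}. Hryhorchak, Panochko and Pastukhov \cite{Hryhorchak_2025} studied the reduced density matrix of the spin at finite temperatures and obtained an expression for $\ln f_T(t)$ that is linear in the Bose occupation numbers. A Rabi drive was later treated approximately in \cite{Hryhorchak_2026}.

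The dependence on the occupation numbers is in fact nonlinear. The thermal atoms produce a functional determinant \cite{Klich_2003,Schmidt_2016}, and there is a further factor that correlates them with the condensate \cite{Dzsotjan_2020}. The exact formula containing all these factors is due to Drescher, Salmhofer and Enss \cite{Drescher_2024}. They evaluated it numerically and found that the correlation factor matters throughout the condensed phase. To our knowledge, its late-time behavior has not been derived.

For a Fermi bath such questions are answered by the theory of Toeplitz and Wiener--Hopf determinants \cite{Schmidt_2018,Basor_2002,Deift_2011}. The condensed Bose gas lies outside the Fisher--Hartwig class treated there. Its symbol has different power laws on the two sides of zero energy, and the condensate sits exactly at this point. Here we solve this problem asymptotically. The main result is Eq.~(\ref{main}), and its proof is given in the Appendix.

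\section{Formulation}
\subsection{Model description}
We use the model of Ref.~\cite{Hryhorchak_2025}. There are $N=nV$ bosons of mass $m$ in a periodic volume $V$, and the Hamiltonian is ($\hbar=k_B=1$)
\begin{equation}\label{H}
H=\sum_{\bf k}\varepsilon_{\bf k}b^{\dagger}_{\bf k}b_{\bf k}
+\frac{g}{V}\sum_{{\bf k},{\bf q}}b^{\dagger}_{\bf k}b_{\bf q}|\uparrow\rangle\langle\uparrow|,
\end{equation}
with $\varepsilon_{\bf k}={\bf k}^2/2m$. The contact interaction is regularized in the usual way, so that the renormalized coupling is $g=2\pi a/m$. We write $\alpha=1/a$ for the inverse scattering length and allow any real $\alpha$.

The initial state is the product of an arbitrary spin density matrix and the canonical state of the free gas at $0<T<T_0$, where $T_0$ is the condensation temperature. In terms of the thermal wavelength $\lambda=\sqrt{2\pi/mT}$, the condensate density is given by
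\begin{equation}
n_0\lambda^3=\zeta(3/2)\left[(T_0/T)^{3/2}-1\right].
\end{equation}
The excited levels have occupations $n_E=(e^{E/T}-1)^{-1}$. In the derivations we set $2m=1$.

\subsection{Time evolution}
Let $h_0$ and $h$ be the one-boson Hamiltonians for the spin-down and spin-up impurity, and let $U=e^{ith_0}e^{-ith}$. Since scattering occurs at a single point, $U$ can be expressed through operators that act on functions of time.

For a function $\varphi(s)$ supported in $[0,t]$, put $\hat\varphi(E)=\int ds\,e^{iEs}\varphi(s)$. The truncated Wiener--Hopf operator with symbol $M(E)$ is defined by
\begin{equation}
\langle\psi,W[M]\varphi\rangle=\int_{-\infty}^{\infty}\frac{dE}{2\pi}\,M(E)\hat\psi^*(E)\hat\varphi(E),
\end{equation}
where the brackets denote the scalar product on $[0,t]$. We also write $e_E(s)=e^{-iEs}$.

The two-body $T$-matrix is $\mathcal T(E)=-4\pi i/M_0(E)$, with
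\begin{equation}
M_0(E)=\sqrt{E+i0}-i\alpha .
\end{equation}
Its retarded kernel $\mathcal T(s)$ determines the evolution,
\begin{eqnarray}\label{U}
&&\langle{\bf q}|1-U|{\bf k}\rangle=\frac{i}{V}\int_0^t\!ds\!\int_0^s\!ds'\,
e^{i\varepsilon_{\bf q}s}\mathcal T(s-s')e^{-i\varepsilon_{\bf k}s'}\nonumber\\
&&\qquad=\frac{4\pi}{V}\langle e_{\varepsilon_{\bf q}},W[M_0]^{-1}e_{\varepsilon_{\bf k}}\rangle .
\end{eqnarray}
The second equality holds because retarded convolutions can be inverted on $[0,t]$ without knowledge of later times. In the thermodynamic limit the thermal atoms enter through
\begin{equation}\label{G}
\frac{4\pi}{V}\sum_{{\bf k}\ne{\bf 0}}n_{\varepsilon_{\bf k}}
|e_{\varepsilon_{\bf k}}\rangle\langle e_{\varepsilon_{\bf k}}|\to W[G],
\end{equation}
where $G(E)=2\sqrt E\,n_E\,\theta(E)$. This operator is positive and has a finite trace.

\subsection{Spin reduced density matrix}
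The diagonal elements of the spin density matrix are conserved, and $\rho_{\uparrow\downarrow}(t)=\rho_{\uparrow\downarrow}(0)f_T(t)$. Here $f_T=\langle e^{itH_\downarrow}e^{-itH_\uparrow}\rangle$, with $H_{\uparrow,\downarrow}$ the blocks of (\ref{H}). In the thermodynamic limit,
\begin{eqnarray}
f_T(t)&=&e^{-4\pi n_0K(t)}/\mathcal D(t),\label{exact}\\
K(t)&=&\langle1,W[M]^{-1}1\rangle,\\
\mathcal D(t)&=&\det\left(1+W[M_0]^{-1}W[G]\right).
\end{eqnarray}
The full symbol $M=M_0+G$ is
\begin{equation}\label{M}
M(E)=-i\alpha+\begin{cases}\sqrt E\coth(E/2T),&E>0,\\ i\sqrt{-E},&E<0.\end{cases}
\end{equation}

Equation (\ref{exact}) is the time-domain form of Eq.~(3) of Ref.~\cite{Drescher_2024}. With $\hat n$ the Bose distribution of $h_0$ and $\Phi_0=\sqrt{n_0}$ the condensate wave function, that result can be written as
\[
f_T=\frac{\exp\left\{-\langle\Phi_0|[1+(1-U)\hat n]^{-1}(1-U)|\Phi_0\rangle\right\}}{\det[1+(1-U)\hat n]} .
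\]
Substituting (\ref{U}) and (\ref{G}) and permuting factors cyclically gives (\ref{exact}).

We briefly recall how the same formula arises at fixed $N$. Up to normalization, $f_T$ is the coefficient of $z^N$ in $1/\det(1-ze^{-h_0/T}U)$. By (\ref{U}), the zero mode is a rank-one term in this determinant. Separating it gives
\begin{equation}
f_T\propto\oint\frac{dz}{2\pi iz^{N+1}}\,
\frac{\Xi(z)}{\mathcal D_z\,[1-z+4\pi zK_z/V]} .
\end{equation}
Here $\Xi$ is the grand partition function of the excited levels, and $K_z$, $\mathcal D_z$ are evaluated with fugacity $z$. Below $T_0$ the integral is dominated by the pole at $z\simeq1+4\pi K/V$. At this pole $z^{-N}\Xi(z)/\Xi(1)\to e^{-4\pi n_0K}$, which reproduces (\ref{exact}).

Expanding $\ln f_T$ to first order in $n_0$ and $n_E$ gives $\sum_{\bf k}\langle N_{\bf k}\rangle\langle{\bf k}|U-1|{\bf k}\rangle$. This is the expression of Ref.~\cite{Hryhorchak_2025}. It omits the processes in which bosons exchange their momenta. These vanish at $T=0$, but we shall see that they control the late times at any $T>0$.

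\section{Results and discussion}
Fix $0<T<T_0$ and a real $\alpha$, and restore the mass. As $t\to\infty$, the coherence (\ref{exact}) obeys
\begin{eqnarray}\label{main}
\ln f_T(t)&=&-(\Gamma_T+i\Delta_T)\,t\nonumber\\
&&-\frac{n_0\lambda^3}{2\pi}\sqrt{Tt\,[w(t)+o(1)]}.
\end{eqnarray}
For a finite scattering length of either sign,
\begin{equation}\label{w1}
w(t)=\ln\left[\left(\frac{8\pi a}{e\lambda}\right)^2\frac{Tt}{\ln Tt}\right]+i\pi\,{\rm sgn}\,a ,
\end{equation}
and at unitarity,
\begin{equation}\label{w2}
w(t)=2\ln\frac{4\pi Tt}{e^2\ln Tt}-i\pi .
\end{equation}
The rate and the frequency are
\begin{equation}\label{rate}
\Gamma_T+i\Delta_T=\int_0^\infty\frac{dE}{2\pi}\ln\frac{1+ika\coth(E/2T)}{1+ika},
\end{equation}
with $k=\sqrt{2mE}$. Principal branches are used throughout.

The term linear in $t$ comes from the determinant. In terms of the phase shift $\delta=-\arctan ka$, the argument of the logarithm in (\ref{rate}) is $1+n_E(1-e^{2i\delta})$. This is the Szeg\H{o} form that one expects by analogy with fermions \cite{Schmidt_2018}. In particular,
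\begin{equation}
\Gamma_T=\int_0^\infty\frac{dE}{4\pi}\ln\left[1+4n_E(1+n_E)\sin^2\delta\right].
\end{equation}
The new part of (\ref{main}) is the second line, which describes the condensate dressed by the thermal cloud. With $\Lambda=\Re w(t)$, the modulus and the phase are
\begin{eqnarray}
\ln|f_T|&=&-\Gamma_Tt-\frac{n_0\lambda^3}{2\pi}\sqrt{Tt\Lambda}+o\big(\sqrt{t/\Lambda}\big),\label{mod}\\
\arg f_T&=&-\Delta_Tt\mp\frac{n_0\lambda^3}{4}\sqrt{\frac{Tt}{\Lambda}}+o\big(\sqrt{t/\Lambda}\big).
\end{eqnarray}
The upper sign applies for $0<a<\infty$. The lower sign applies for $a<0$ and at unitarity. For finite $a$, the magnitude of the scattering length enters the condensate term only under the logarithm, and its sign enters only the phase.

It is instructive to compare with absolute zero, where \cite{Drescher_2021}
\begin{equation}\label{zero}
\ln f_0=\begin{cases}
-ignt-8a^2n\sqrt{\dfrac{\pi it}{2m}}+O(1),&\alpha\ne0,\\[2mm]
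\dfrac{16\sqrt\pi\,n}{3}\left(\dfrac{it}{2m}\right)^{3/2},&\alpha=0.
\end{cases}
\end{equation}
The expression linear in the occupation numbers retains these terms, with $n\to n_0$, at all $T<T_0$. According to (\ref{main}), none of them survives at $T>0$.

First, the late-time frequency $\Delta_T$ does not contain the condensate density. For small $a$, Eq.~(\ref{rate}) gives
\begin{equation}
\Delta_T=g(n-n_0)+o(a).
\end{equation}
The shift $gn_0$ is thus screened completely. This does not conflict with perturbation theory at fixed $t$, because the time scale $(\lambda/a)^2/T$ in (\ref{w1}) diverges as $a\to0$.

Second, at unitarity $\Delta_T=0$ and
\begin{equation}
\Gamma_T=\int_0^\infty\frac{dE}{2\pi}\ln\coth\frac{E}{2T}=\frac{\pi T}{8}.
\end{equation}
At late times the spin therefore keeps more coherence in a partially condensed gas than in a pure condensate, where $\ln|f_0|\propto-t^{3/2}$. This agrees qualitatively with the narrowing of the resonant line on heating that was computed in \cite{Drescher_2024} and observed in \cite{Etrych_2025}. The full line shape, however, also depends on early times.

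Third, the decay is never of the form $Z(T)e^{-\Gamma_Tt}$, which was used in \cite{Dzsotjan_2020} to define a finite-temperature quasiparticle weight for an interacting gas. By (\ref{mod}), $e^{\Gamma_Tt}|f_T|$ vanishes faster than any power of $t$. The integral $\int_0^\infty dt\,e^{i\omega t}f_T(t)$ is then bounded, with all its derivatives, in the half-plane $\Im\omega\ge-\Gamma_T$, and it does not converge absolutely below. There is no quasiparticle pole at $\Delta_T-i\Gamma_T$.

The logarithm in (\ref{main}) has a simple interpretation. The symbol (\ref{M}) grows as $2T/\sqrt E$ at small positive energies but stays bounded at negative ones. The solution of $W[M]\varphi=1$ therefore moves its spectral weight to negative energies. A function confined to $[0,t]$ cannot do so completely. If its frequencies are of order $-\beta/t$, a fraction $e^{-2\pi\beta}$ of the weight remains on the positive side. Balancing the two contributions gives $\beta\propto\ln t$, and the Appendix shows that $K\simeq2\sqrt{\beta t}/T$.

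The limit in (\ref{main}) is taken at fixed $a$ and $T$, and it is not uniform as $T\to0$ or as $a\to0,\pm\infty$. The formula requires at least $t\gg\max(1,\lambda^2/a^2)/T$, and it is approached logarithmically slowly. At weak coupling or large $n_0\lambda^3$, the signal is already very small at such times.

\section{Summary}
Starting from the exact thermodynamic-limit formula of Ref.~\cite{Drescher_2024}, we have proved the late-time law of spin decoherence in the condensed phase of an ideal Bose gas. It holds for attractive, repulsive and resonant coupling and determines $\ln f_T(t)$ up to $o(\sqrt{t/\ln t})$. The thermal atoms alone set the decay rate and the precession frequency. The condensate contributes a term proportional to $\sqrt{t\ln t}$, in place of the terms of order $t$ or $t^{3/2}$ that it produces at absolute zero. The limits $T\to0$ and $t\to\infty$ therefore do not commute. The effects of boson repulsion and impurity recoil on this law remain open.

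\section{Appendix}
We prove that
\begin{eqnarray}
K(t)&=&\frac1T\sqrt{\frac{t}{\pi}\,[w(t)+o(1)]},\label{Kas}\\
\ln\mathcal D(t)&=&(\Gamma_T+i\Delta_T)t+O(t^{\kappa})\label{Das}
\end{eqnarray}
for every $\kappa>0$. Since $\lambda^2=4\pi/T$ for $2m=1$, these two relations give (\ref{main}). Below, $t$ is large and $C$ denotes constants that depend only on $a$ and $T$.

\subsection{Stability estimates}
For $0\le u\le1$ let $M_u=M_0+uG=B_u+iA$, where
\[
B_u=\sqrt E\,(1+2un_E)\theta(E),\quad A=\sqrt{-E}\,\theta(-E)-\alpha .
\]
Define the weight
\[
\nu_u=\begin{cases}B_u+|A|,&\alpha\le0,\\ B_u+A^2/(1+|A|),&\alpha>0.\end{cases}
\]
It satisfies $\nu_u\le\sqrt2|M_u|$ and $|M_u|^2/\nu_u\le C(1+|M_u|)$. We work with functions of the Sobolev class $H^{1/4}$ supported in $[0,t]$, and use the norms
\[
\|\varphi\|^2=\int\frac{dE}{2\pi}\nu_u|\hat\varphi|^2,\qquad
\|r\|_*=\sup_\psi\frac{|\langle\psi,r\rangle|}{\|\psi\|}.
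\]

The weight $\nu_0\le\nu_u$ has at most one zero, of order at most two. Since $|\hat\varphi|^2\le t\|\varphi\|_{L^2}^2$, an interval of length $1/t$ around this zero carries at most a fraction $1/2\pi$ of $\|\varphi\|^2_{L^2}$. Outside the interval $\nu_u\ge1/(Ct^2)$. Hence
\begin{equation}\label{crude}
\|\varphi\|_{L^2}\le Ct\|\varphi\|,\quad|\hat\varphi|\le\|\varphi\|_{L^1}\le Ct^{3/2}\|\varphi\|.
\end{equation}

We next establish the bound
\begin{equation}\label{stab}
\|\varphi\|\le C\mathcal N,\qquad\mathcal N=\|W[M_u]\varphi\|_*,
\end{equation}
uniformly in $t$ and $u$. This is an inf-sup condition in the sense of \cite{Babuska_1971}. For $\alpha\le0$, both $B_u$ and $A$ are nonnegative, and the test function $\psi=\varphi$ proves it.

For $\alpha>0$, the function $A$ changes sign at the bound-state energy $-\alpha^2$. The choice $\psi=\varphi$ now gives only
\begin{equation}\label{b}
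b^2\equiv\int\frac{dE}{2\pi}B_u|\hat\varphi|^2\le\mathcal N\|\varphi\|.
\end{equation}
Introduce $q(E)=(E^2-\alpha^4)/(E^2+\alpha^4)$. For $E\le\alpha^2/2$, the product $qA$ is comparable to $A^2/(1+|A|)$. For larger $E$, we have $|A|\le\sqrt2B_u$. Therefore
\begin{equation}\label{q}
\nu_u\le C_1qA+C_2B_u
\end{equation}
with positive constants $C_{1,2}$.

Take for $\psi$ the restriction to $[0,t]$ of the function whose transform is $q\hat\varphi$. The kernel of $q$ is $\delta(s)-\alpha^2e^{-\alpha^2|s|}$, so the discarded tails are pure exponentials, and
\[
\hat\psi=q\hat\varphi+\frac{\alpha^2\ell_0}{\alpha^2+iE}+\frac{\alpha^2\ell_te^{iEt}}{\alpha^2-iE}.
\]
Here $\ell_0=\hat\varphi(i\alpha^2)$, and $\ell_t$ is the same quantity for $\varphi(t-s)$.

The function $\hat\varphi$ is bounded and analytic in the upper half-plane. Thus $\ln|\ell_0|^2$ is at most the Poisson average of $\ln|\hat\varphi|^2$, in which each half-axis has weight $1/2$. We apply Jensen's inequality to $\sqrt E|\hat\varphi|^2$ on $E>0$ and to $\nu_0|\hat\varphi|^2$ on $E<0$. The logarithms of both weights are Poisson integrable, so $|\ell_0|^2\le Cb\|\varphi\|$. The function
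\[
\varphi^\sharp(s)=\varphi^*(t-s)
\]
has $|\hat\varphi^\sharp|=|\hat\varphi|$, so the same bound holds for $\ell_t$.

Put $\ell=|\ell_0|+|\ell_t|$. Then $\|\psi\|\le\|\varphi\|+C\ell\le C\|\varphi\|$. Taking the imaginary part of $\langle\psi,W[M_u]\varphi\rangle$ and applying the Cauchy--Schwarz inequality to the tails, we find
\[
\int\frac{dE}{2\pi}\,qA|\hat\varphi|^2\le C(\mathcal N+\ell)\|\varphi\|.
\]
Together with (\ref{b}) and (\ref{q}), this gives $\|\varphi\|\le C\mathcal N+C\mathcal N^{1/4}\|\varphi\|^{3/4}$, and (\ref{stab}) follows.

Adding a large positive imaginary constant to $M_u$ makes the operator coercive, and at fixed $t$ this is a compact perturbation. By the Fredholm alternative and (\ref{stab}), $W[M_u]$ is invertible. In particular, $\mathcal D\ne0$.

Finally, let $\varphi_*=W[M_u]^{-1}e_E$ and $K_u(E)=\hat\varphi_*(E)$. Take a trial function $\varphi$ with residual $r=e_E-W[M_u]\varphi$. The form $\langle\chi^\sharp,W[M_u]\varphi\rangle$ is symmetric in $\chi$ and $\varphi$, so
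\[
\langle\varphi_*^\sharp,r\rangle=e^{-iEt}[K_u(E)-\hat\varphi(E)].
\]
By (\ref{stab}), $\|\varphi_*-\varphi\|\le C\|r\|_*$. We obtain an error bound of Schwinger's variational type \cite{Lippmann_1950},
\begin{equation}\label{var}
|K_u(E)-\hat\varphi(E)|\le|\langle\varphi^\sharp,r\rangle|+C\|r\|_*^2 .
\end{equation}

\subsection{Condensate factor}
Here $u=1$ and $E=0$. Rescale the time interval to $[0,1]$, put $x=tE$, and divide the symbol and the weight by $2T\sqrt t$. The bound (\ref{var}) keeps its form, and
\[
K=\frac{\sqrt t}{2T}\,\mathcal K,\qquad\mathcal K=\langle1,W[\mathcal M]^{-1}1\rangle,
\]
with the rescaled symbol
\begin{equation}
\mathcal M(x)=x_+^{-1/2}+\epsilon|x|^{(j-1)/2}+\mathcal R(x).
\end{equation}
We use the notation $x_+^\sigma=x^\sigma\theta(x)$, and the two cases are
\begin{eqnarray*}
&&j=1,\quad\epsilon=-i\alpha/(2T\sqrt t)\qquad(\alpha\ne0),\\
&&j=2,\quad\epsilon=i/(2Tt)\qquad(\alpha=0).
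\end{eqnarray*}
The inequality $0\le\coth z-1/z\le1$ for $z>0$ gives $|\mathcal R|\le C|x|^{1/2}/t$. For $j=2$, the remainder $\mathcal R$ vanishes at $x<0$.

We use the substitution that diagonalizes the finite Hilbert transform \cite{Koppelman_1959},
\[
s=\frac1{1+e^{-y}},\qquad c(y)=2\cosh\frac y2,\qquad ds=\frac{dy}{c^2}.
\]
The kernel of $W[x_+^\sigma]$ is $\Gamma(1+\sigma)[0+i(s-s')]^{-1-\sigma}/2\pi$, and
\[
s-s'=\frac{2\sinh[(y-y')/2]}{c(y)c(y')}.
\]
Up to powers of $c$, the operator is thus a convolution in $y$. Its Fourier transform follows from a shift of the contour by $-i\pi$ and Euler's integral
\begin{equation}\label{Euler}
\int dy\,c^{-2\tau}e^{-i\xi y}=|\Gamma(\tau+i\xi)|^2/\Gamma(2\tau).
\end{equation}
With $p=-i\partial_y$, the result is $W[x_+^\sigma]=c^{1+\sigma}\gamma_\sigma(-p)c^{\sigma-1}$, where
\[
\gamma_\sigma(\xi)=\frac{e^{\pi\xi}}{2\pi}\left|\Gamma\left(\frac{1+\sigma}2+i\xi\right)\right|^2 .
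\]
Write $\gamma=\gamma_{-1/2}$ and $\tau_j(\xi)=\gamma_{(j-1)/2}(\xi)+\gamma_{(j-1)/2}(-\xi)$. For $\varphi=c^{3/2}\Phi(y)$ we have
\begin{eqnarray}
W[x_+^{-1/2}]\varphi&=&c^{1/2}\gamma(-p)\Phi,\\
W[|x|^{(j-1)/2}]\varphi&=&c^{(j+1)/2}\tau_j(p)c^{j/2}\Phi .\label{tau}
\end{eqnarray}
By Stirling's formula, $\gamma\simeq\xi^{-1/2}$ and $\tau_j\simeq\xi^{(j-1)/2}$ as $\xi\to+\infty$. On the whole axis, $\gamma\le C(1+|\xi|)^{-1/2}$ and $\tau_j$ is comparable to $(1+|\xi|)^{(j-1)/2}$.

The trial function contains a Szeg\H{o} factor for the strip $0<\Im y<2\pi$. Its logarithm is built from
\[
\vartheta(y)=\frac{i}{4\pi}\int dy'\ln c(y')\left[\coth\frac{y'-y}2-\tanh\frac{y'}2\right].
\]
The Plemelj formulas give, for real $y$,
\begin{equation}\label{theta}
\vartheta(y+2\pi i)-\vartheta(y)=\ln c,\qquad\Re\vartheta(y)=-\tfrac12\ln c .
\end{equation}
Moreover $\vartheta(i\pi)=0$, and
\[
\vartheta'(i\pi)=\frac{i}{4\pi}\int_0^1ds\ln[s(1-s)]=-\frac{i}{2\pi}.
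\]
Moving the integration line by $\pm i\pi/2$ continues $\vartheta$ to $-\pi/4\le\Im y\le9\pi/4$. In this strip $|\Re\vartheta|\le C(1+|y|)$, for the following reason. The bracket is bounded and decays exponentially outside the segment between $0$ and $\Re y$. Its imaginary part decays exponentially away from the two ends of that segment, while $\Im\ln c$ is bounded.

Define $\beta=\beta_1+i\beta_2$, with $\beta_1>0$, by
\begin{equation}\label{beta}
e^{-2\pi\beta}=\epsilon\beta_1^{j/2},\qquad\beta_2=-\frac{\arg\epsilon}{2\pi}=\pm\frac14 .
\end{equation}
Then $\beta_1\simeq(j/4\pi)\ln t$. For a fixed $0<\eta<1$, choose
\begin{equation}\label{trial}
\Phi(y)=\frac{\exp[i\beta(y-i\pi)-\eta(y-i\pi)^2+j\vartheta(y)]}{\sqrt\pi\,c(y)} .
\end{equation}
The constants $C$ remain independent of $\eta$, while the symbols $o$ and $O$ refer to $t\to\infty$ at fixed $\eta$. We write $\tilde O$ for bounds that hold up to powers of $\ln t$.

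We can write $\Phi=\pi^{-1/2}e^{\pi\beta}e^{i\beta_1y}F(y)$, where $F$ does not depend on $t$. By the growth bound on $\Re\vartheta$ and Cauchy's estimates, all derivatives of $F$ decay faster than any exponential. By (\ref{theta}),
\begin{equation}\label{F}
|c^{j/2}F|\le Ce^{-|y|/4}.
\end{equation}
The function $\varphi=c^{3/2}\Phi$, extended by zero, is therefore smooth on the whole line. Since $\partial_s=c^2\partial_y$, all its Sobolev norms are $\tilde O(t^{j/4})$.

We first compute $\hat\varphi(0)=\int dy\,c^{-1/2}\Phi$. With $\zeta=\pi+iy$ we have $c=2\sin(\zeta/2)$, and
\[
\hat\varphi(0)=\frac1{i\sqrt\pi}\int_{\Re\zeta=\pi}d\zeta\,
\frac{e^{\beta\zeta+\eta\zeta^2+j\vartheta}}{[2\sin(\zeta/2)]^{3/2}} .
\]
Move the contour to $\Re\zeta=-\pi$, where the integral is $O(e^{-\pi\beta_1})$. This leaves a loop around the cut on the negative axis. Near the origin the integrand is $e^{\beta\zeta}\zeta^{-3/2}[1-j\zeta/2\pi+O(\zeta^2)]$, and Hankel's formula gives
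\begin{equation}\label{value}
\hat\varphi(0)=4\sqrt\beta-\frac{j}{\pi\sqrt\beta}+O(\beta_1^{-3/2}).
\end{equation}

The residual can be found exactly. The only singularity of $\Phi$ in the strip is a simple pole at $y=i\pi$. On the upper edge, by (\ref{theta}),
\[
\Phi_+(y)\equiv\Phi(y+2\pi i)=-e^{-2\pi\beta}c^je^{-4\pi i\eta y}\Phi(y).
\]
Shifting the contour in $\tilde\Phi(\xi)=\int dy\,e^{-i\xi y}\Phi$ gives
\[
\tilde\Phi(\xi)=2\sqrt\pi\,e^{\pi\xi}+e^{2\pi\xi}\tilde\Phi_+(\xi).
\]
Multiply this by $\gamma(-\xi)=e^{-2\pi\xi}\gamma(\xi)$. By (\ref{Euler}), the pole term becomes the transform of $c^{-1/2}$. We arrive at the identity
\begin{equation}\label{identity}
W[x_+^{-1/2}]\varphi=1+c^{1/2}\gamma(p)\Phi_+ .
\end{equation}

Split the residual as $r=r_0+r_1$, with $r_1=-W[\mathcal R]\varphi$. Equations (\ref{tau}), (\ref{beta}) and (\ref{identity}) yield
\begin{eqnarray*}
r_0&=&\pi^{-1/2}\epsilon\,e^{\pi\beta}\beta_1^{(j-1)/2}c^{(j+1)/2}e^{i\beta_1y}\varrho(y),\\
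\varrho&=&c^{-j/2}\beta_1^{1/2}\gamma(\beta_1+p)\left[c^je^{-4\pi i\eta y}F\right]\\
&&-\beta_1^{(1-j)/2}\tau_j(\beta_1+p)\left[c^{j/2}F\right].
\end{eqnarray*}
The multipliers $\beta_1^{1/2}\gamma(\beta_1+\xi)$ and $[\beta_1^{(1-j)/2}\tau_j(\beta_1+\xi)]^{\pm1}$ tend to $1$ pointwise and are bounded by $C(1+|\xi|)^{1/2}$. By dominated convergence, $\varrho$ tends in $H^1(dy)$ to
\[
(e^{-4\pi i\eta y}-1)\,c^{j/2}F .
\]
By (\ref{F}), the $L^2(dy)$ norm of this limit is at most $C\eta$.

Introduce the quadratic form
\begin{eqnarray*}
Q(\psi)&=&|\epsilon|\int\frac{dx}{2\pi}|x|^{(j-1)/2}|\hat\psi|^2\\
&=&|\epsilon|\,\big\|\tau_j(p)^{1/2}c^{(j-3)/2}\psi\big\|^2_{L^2(dy)} .
\end{eqnarray*}
We use the Cauchy--Schwarz inequality, the same dominated convergence, and the relation $|\epsilon|e^{2\pi\beta_1}=\beta_1^{-j/2}$. They give
\begin{eqnarray}
|\langle\psi,r_0\rangle|&\le&[C\eta+o(1)]\,\beta_1^{-1/4}Q(\psi)^{1/2},\label{r0}\\
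Q(\varphi^\sharp)=Q(\varphi)&\le&[C+o(1)]\,\beta_1^{-1/2},\label{Qphi}
\end{eqnarray}
the first uniformly in $\psi$. Also, (\ref{value}) and (\ref{identity}) imply $\langle\varphi,W[x_+^{-1/2}]\varphi\rangle=O(\sqrt{\beta_1})$. Together with (\ref{Qphi}) and the Sobolev bounds, this shows that $\|\varphi\|=\tilde O(1)$.

It remains to show that
\begin{equation}\label{dual}
\|r_0\|_*\le[C\eta+o(1)]\beta_1^{-1/4},\quad\|r_1\|_*=\tilde O(t^{-1/2}).
\end{equation}
For $j=2$ we have $Q(\psi)\le\|\psi\|^2$, so the first bound follows from (\ref{r0}). The rescaled weight is at least $x^{-1/2}$ on $x>0$, and hence
\[
\|r_1\|_*^2\le Ct^{-2}\int_0^\infty dx\,x^{3/2}|\hat\varphi|^2=\tilde O(t^{-1}).
\]

For $j=1$ the weight may vanish at the bound state, and we use the smoothness of the residual. Any function $v$ on $[0,1]$ has an extension to the line that is bounded simultaneously in $L^2$ and $H^2$ (reflection at the endpoints). Split $\langle\psi,v\rangle$ in frequency at $|x|=\alpha^2t/2$. In the inner region the weight is at least $|\epsilon|/C$. In the outer region the $L^2$ norm of $\hat v$ is at most $Ct^{-2}\|v\|_{H^2}$, while (\ref{crude}) now reads $\|\psi\|_{L^2}\le Ct^{5/4}\|\psi\|$. Thus
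\[
\|v\|_*\le C|\epsilon|^{-1/2}\|v\|_{L^2(0,1)}+Ct^{-3/4}\|v\|_{H^2(0,1)} .
\]
For $v=r_0$, the first term is bounded by (\ref{r0}), since $Q(\psi)=|\epsilon|\|\psi\|_{L^2}^2$. The second term is $\tilde O(t^{-1/2})$, because $r_0$ consists of a constant, $\epsilon\varphi$, and the convolution of $\varphi$ with a locally integrable kernel. For $v=r_1$, we have $\|r_1\|_{H^2}\le Ct^{-1}\|\varphi\|_{H^3}=\tilde O(t^{-3/4})$. This proves (\ref{dual}).

Inserting (\ref{r0})--(\ref{dual}) in (\ref{var}), we obtain
\[
|\mathcal K-\hat\varphi(0)|\le[C\eta+o(1)]\,\beta_1^{-1/2}.
\]
Neither $\mathcal K$ nor $\beta$ depends on $\eta$, which may be taken arbitrarily small. Therefore $\mathcal K=4\sqrt\beta-j/(\pi\sqrt\beta)+o(\beta_1^{-1/2})$, and by (\ref{beta})
\begin{eqnarray*}
\frac\pi4\mathcal K^2&=&4\pi\beta-2j+o(1)\\
&=&-2\ln\epsilon-j\ln\frac{j\ln Tt}{4\pi}-2j+o(1).
\end{eqnarray*}
For the two values of $\epsilon$, the last line is (\ref{w1}) or (\ref{w2}) up to $o(1)$. This proves (\ref{Kas}).

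\subsection{Determinant}
We return to the original variables. Differentiation with respect to $u$ gives
\begin{equation}\label{lnD}
\ln\mathcal D=\int_0^1du\int_0^\infty\frac{dE}{2\pi}\,G(E)K_u(E).
\end{equation}
Replacing $K_u$ by $t/M_u$ produces $t\int_0^\infty\frac{dE}{2\pi}\ln(M/M_0)$, which is the leading term of (\ref{Das}). To bound the error, fix a small $\kappa>0$ and split the integral at $E_c=t^{\kappa-1}$. We shall use
\begin{equation}\label{uint}
\int_0^1du\,\frac{G}{|M_u|}\le\int_0^1\frac{G\,du}{\sqrt E+uG}=\ln(1+2n_E).
\end{equation}

For $E\ge E_c$, put $\bar E=\min(E,1)$ and $L=t^\kappa/4\bar E\le t/4$. Take two smooth cutoffs whose steps have a fixed profile and width $L$. The first, $\chi$, is supported in $[0,t]$ and equals $1$ on $[L,t-L]$. The second, $\chi_1$, is supported in $[-L,t+L]$ and equals $1$ on $[0,t]$. For every integer $l>0$,
\begin{eqnarray*}
|\hat\chi_1(\omega)-\hat\chi(\omega)|&\le&C_lL(1+L|\omega|)^{-l},\\
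|\hat\chi(\omega)|&\le&C_l\min(t,|\omega|^{-1})(1+L|\omega|)^{-l}.
\end{eqnarray*}
The trial function $\varphi=\chi e_E/M_u(E)$ has $\hat\varphi(E)=[t+O(L)]/M_u(E)$. Its residual is the restriction to $[0,t]$ of a function with transform
\[
\hat r(E+\omega)=\hat\chi_1-\hat\chi+\left[1-\frac{M_u(E+\omega)}{M_u(E)}\right]\hat\chi .
\]

For $|\omega|\le\bar E/2$, the square bracket is at most $C|\omega|/\bar E$, and $\nu_u(E+\omega)$ is comparable to $|M_u(E)|$. There $|\hat r|\le C_lL(1+L|\omega|)^{-l}$. This region contributes at most $CL/|M_u(E)|$ to $\|r\|_*^2$, and at most $CL\ln t/|M_u(E)|$ to $|\langle\varphi^\sharp,r\rangle|$.

For $|\omega|>\bar E/2$ we have $L|\omega|>t^\kappa/8$. The symbol is locally integrable and grows as a square root, and $|M_u(E)|\ge t^{-1/2}$. The $L^1$ norm of this part of $\hat r$ is thus $(1+E)^{1/2}$ times a quantity smaller than any inverse power of $t$. By (\ref{crude}), the same is true of its dual norm. Now (\ref{var}) gives, uniformly in $u$ and $E\ge E_c$,
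\[
\left|K_u(E)-\frac{t}{M_u(E)}\right|\le\frac{Ct^\kappa\ln t}{\bar E|M_u(E)|}+(1+E)\,O(t^{-2}).
\]
By (\ref{uint}), the resulting error in (\ref{lnD}) is $O(t^\kappa\ln^3t)$.

For $E<E_c$, the contribution of $t/M_u$ is $O(t^\kappa\ln t)$, again by (\ref{uint}). For $K_u$ itself, (\ref{stab}) gives
\[
|K_u(E)|\le C\|e_E\|_*^2=C\sum_i|\hat\varphi_i(E)|^2,
\]
where $\{\varphi_i\}$ is any basis orthonormal in $\|\cdot\|$. Let $P=\lceil10t^\kappa\rceil$, and consider the subspace of functions whose moments of order less than $P$ vanish. On it, Taylor's formula and (\ref{crude}) give
\[
|\hat\varphi(E)|\le\frac{(Et)^P}{P!}\|\varphi\|_{L^1}\le C(e/10)^Pt^{3/2}\|\varphi\| .
\]
The total contribution of this subspace is smaller than any inverse power of $t$. Its orthogonal complement is spanned by $P$ basis vectors. By $uG\le\nu_u$ and (\ref{crude}), each of them satisfies
\[
\int_0^{E_c}\frac{dE}{2\pi}\,G|\hat\varphi_i|^2\le\min(1/u,Ct^3).
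\]
After integration over $u$, they contribute $O(t^\kappa\ln t)$. Since $\kappa$ is arbitrary, the logarithms can be absorbed, and (\ref{Das}) follows.

\end{document}
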